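\documentclass[a4paper,12pt,onecolumn]{IEEEtran}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{mydef}{Definition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{mycor}{Corollary}
\newtheorem{mynot}{Notation}
\newtheorem{myrem}{Remark}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{A Short Proof of the Polar Coding Theorem for Arbitrary Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nasser and Telatar proved that Ar{\i}kan's construction achieves the symmetric capacity of a discrete memoryless channel whichever quasigroup operation is used on the input alphabet, with error probability below $2^{-N^\beta}$ at block length $N$ for every $\beta<\frac12$. A short, self-contained proof of this theorem is given. It follows the matrix of pairwise Bhattacharyya coefficients along one sample path of the polarization process. A counting argument shows that the matrix approaches the indicator of an equivalence relation. The one-step recursion of the matrix then shows both that the classes form a stable partition and that the small entries decay at the required speed. The polarization theorems behind the coding theorem are recovered in full, in an almost sure form.
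\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Arikan} reach the symmetric capacity of a binary-input channel with $O(N\log N)$ encoding and decoding operations. They turn $N$ uses of the channel into $N$ synthetic channels, most of which are nearly noiseless or nearly pure noise. Ar{\i}kan and Telatar \cite{ArikanTelatar} showed that the error probability can be made smaller than $2^{-N^\beta}$ for every $\beta<\frac12$.

On larger alphabets, the same two-level behaviour is obtained with addition modulo a prime \cite{STA} or with specially chosen operations \cite{Sasoglu}. For other Abelian groups, Park and Barg \cite{ParkBarg} and Sahebi and Pradhan \cite{SahebiPradhan} found intermediate levels, at which a synthetic channel reveals a coset containing its input. Nasser and Telatar \cite{NT} treated every quasigroup operation. They showed that a synthetic channel typically reveals a block of a \emph{stable partition}, and they deduced their main result: the corresponding codes achieve the symmetric capacity with error probability below $2^{-N^\beta}$ \cite[Theorem 5]{NT}.

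The proof in \cite{NT} passes through thirteen lemmas. It builds the partition from approximate supports of posterior distributions and follows the approximation errors through several polarization steps. The rate of polarization needs a further family of submartingales and results from \cite{SasogluThesis}. Nasser \cite{Ergodic} later characterized all polarizing operations by developing an ergodic theory for them, but refers to the earlier work for the exponent $\frac12$ of quasigroups. Other proofs of polarization are known for groups \cite{Guo} and for Abelian groups \cite{NasserRenes,NasserTop}. The shortest we know is that of \cite{NasserTop}, which uses compactness of the space of Blackwell measures. It covers neither general quasigroups nor the error probability.

Here we prove Theorems 2--5 of \cite{NT} from one martingale and four short lemmas. Apart from basic properties of mutual information, we quote only the convergence of bounded martingales and the strong law of large numbers. The partition is defined directly: two inputs lie in the same block when their Bhattacharyya coefficient exceeds $\frac12$.

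Several ingredients have appeared before, although we prove all that we use. Mori and Tanaka \cite[Lemma 10]{MoriTanaka} derived a version of the limit \eqref{eqKey} below from the cutoff rate. They concluded that certain averages of pairwise coefficients approach $\{0,1\}$, and applied this to two-level polarization over fields. For Abelian groups, a subgroup is read off from averaged coefficients in \cite{ParkBarg,SahebiPradhan,NasserRenes}. Our use of continuous functions of the posterior is a finite-dimensional version of the idea of \cite{NasserTop}. The final step in the rate estimate is Tal's proof \cite{Tal} of the Ar{\i}kan--Telatar bound, and the code construction is that of \cite{Arikan,NT}. What we add is that the unaveraged coefficients carry the whole quasigroup theorem. In particular, a lower bound on the coefficients of $P^-$ yields stability, and the matching upper bound yields the rate.

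Section II fixes the notation. Sections III and IV establish polarization and its rate. Section V derives the coding theorem, and Section VI specializes it to groups and multiple access channels.

\section{Preliminaries}

All alphabets are finite, and $Q$ denotes an input alphabet with $q$ elements.

\subsection{Channels}

\begin{mynot}
For a channel $P:Q\longrightarrow\mathcal Y$, let $X$ be a uniform input and $Y$ the output. The symmetric capacity is $I(P)=I(X;Y)$. We write $\Delta$ for the simplex of distributions on $Q$, $p_y\in\Delta$ for the distribution of $X$ given $Y=y$, and $\mathbb I_A\in\Delta$ for the uniform distribution on $A\subset Q$.
\end{mynot}

\begin{mydef}
The \emph{Bhattacharyya coefficient} of two inputs $a,b$ is
$$Z_P(a,b)=\sum_{y}\sqrt{P(y|a)P(y|b)}\in[0,1].$$
The \emph{Bhattacharyya parameter} $Z(P)$ is its average over the pairs $a\neq b$, and is $0$ if there is only one input.
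\end{mydef}

The Euclidean distance between the vectors $\sqrt{P(\cdot|a)}$ and $\sqrt{P(\cdot|b)}$ is $\sqrt{2-2Z_P(a,b)}$, so $\sqrt{1-Z_P}$ satisfies the triangle inequality. Bayes' rule gives
\begin{equation}
\label{eqPost}
\mathbb E\sqrt{p_Y(a)p_Y(b)}=\frac{Z_P(a,b)}{q},\qquad
\mathbb E\Big(\sqrt{p_Y(a)}-\sqrt{p_Y(b)}\Big)^2=\frac{2\big(1-Z_P(a,b)\big)}{q}.
\end{equation}
A maximum likelihood decoder can mistake $a$ for $b$ only at outputs with $P(y|a)\le\sqrt{P(y|a)P(y|b)}$. Its error probability is therefore at most $(q-1)Z(P)$.

The next lemma lets us argue with exact equalities in place of estimates.

\begin{mylem}
\label{lemCompact}
Let $F\geq0$ and $G$ be continuous real functions on a compact set $\Omega\subset\mathbb R^d$, with $G=0$ wherever $F=0$. If $\xi_n$ are random points of $\Omega$ and $\mathbb EF(\xi_n)\to0$, then $\mathbb EG(\xi_n)\to0$.
\end{mylem}
\begin{proof}
Let $\epsilon>0$. The function $F$ is positive on the compact set $\{|G|\geq\epsilon\}$, so $|G|\leq\epsilon+CF$ on $\Omega$ for some constant $C$. Hence $\limsup\mathbb E|G(\xi_n)|\leq\epsilon$.
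\end{proof}

\subsection{Quasigroups}

\begin{mydef}
An operation $\ast$ makes $Q$ a \emph{quasigroup} if $x\mapsto u\ast x$ and $x\mapsto x\ast u$ are bijections for every $u\in Q$. The inverse of the second map is written $x\mapsto x/u$. For non-empty $A,A'\subset Q$, put $A/A'=\{x/u:\,x\in A,\,u\in A'\}$. Note that $|A/A'|\geq|A|$.
\end{mydef}

\begin{mydef}
A partition $\mathcal H$ of $Q$ is \emph{balanced} if its $|\mathcal H|$ blocks have a common size $\|\mathcal H\|$. Put
$$\mathcal H^{/}=\{A/A':\;A,A'\in\mathcal H\}.$$
Following \cite{NT}, we call $\mathcal H$ a \emph{stable partition} of $(Q,/)$, or simply \emph{stable}, if repeated application of $\mathcal H\mapsto\mathcal H^{/}$ produces only balanced partitions and returns to $\mathcal H$.
\end{mydef}

\begin{mydef}
For a balanced partition $\mathcal H$, let $\Proj_{\mathcal H}(x)$ be the block containing $x$, and let $P[\mathcal H]$ be the channel from $\Proj_{\mathcal H}(X)$ to $Y$:
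$$P[\mathcal H](y|A)=\frac1{\|\mathcal H\|}\sum_{a\in A}P(y|a).$$
\end{mydef}

\section{Polarization process}

Fix a quasigroup $(Q,\ast)$ and a channel $P:Q\longrightarrow\mathcal Y$.

\begin{mydef}
Let $U_1,U_2$ be independent and uniform in $Q$. Send $X_1=U_1\ast U_2$ and $X_2=U_2$ through independent copies of $P$, with outputs $Y_1,Y_2$. Then $P^-$ is the channel from $U_1$ to $(Y_1,Y_2)$, and $P^+$ is the channel from $U_2$ to $(Y_1,Y_2,U_1)$:
$$P^-(y_1,y_2|a)=\frac1q\sum_{u}P(y_1|a\ast u)P(y_2|u),\qquad
P^+(y_1,y_2,u|a)=\frac1qP(y_1|u\ast a)P(y_2|a).$$
For $s\in\{-,+\}^n$, the channel $P^s$ results from applying $s_1,\ldots,s_n$ in this order. Given independent uniform signs $B_1,B_2,\ldots$, put $P_n=P^{(B_1,\ldots,B_n)}$.
\end{mydef}

The map $(U_1,U_2)\mapsto(X_1,X_2)$ is a bijection, so $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent copies of $(X,Y)$. Thus $I(U_1,U_2;Y_1,Y_2)=2I(P)$ and $I(U_2;Y_1,Y_2)=I(P)$, and the chain rule gives
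\begin{equation}
\label{eqGain}
I(P)-I(P^-)=I(P^+)-I(P)=I(U_1;U_2|Y_1,Y_2).
\end{equation}
In particular, $I(P_n)$ is a bounded martingale.

\begin{mydef}
A sequence of signs is \emph{typical} if $I(P_n)$ converges and the proportion of $+$ among $B_1,\ldots,B_n$ tends to $\frac12$.
\end{mydef}

By martingale convergence and the strong law of large numbers, almost every sequence is typical. \emph{We fix a typical sequence}, so that the channels $P_n$ are no longer random. Let $Y^{(n)}$ be the output of $P_n$ for the uniform input $X$. Write $Z_n=Z_{P_n}$, and define
$$a\sim_n b\iff Z_n(a,b)>\tfrac12,\qquad z_n=\max\{Z_n(a,b):\;a\not\sim_n b\},$$
where the maximum of the empty set is $0$. The goal of this section is the following theorem.

\begin{mythe}
\label{thePol}
For all large $n$, the relation $\sim_n$ is an equivalence relation, its classes form a stable partition $\mathcal H_n$, and
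\begin{equation}
\label{eqStep}
\mathcal H_{n+1}=\begin{cases}\mathcal H_n&\text{if }B_{n+1}=+,\\ \mathcal H_n^{/}&\text{if }B_{n+1}=-.\end{cases}
\end{equation}
Moreover,
\begin{equation}
\label{eqInfo}
I(P_n)-\log|\mathcal H_n|\to0\qquad\text{and}\qquad I(P_n[\mathcal H_n])-\log|\mathcal H_n|\to0.
\end{equation}
\end{mythe}

In words, the output of $P_n$ comes to reveal the block of the input and nothing else. The proof rests on three lemmas. The first produces the partition.

\begin{mylem}
\label{lemRel}
We have $z_n\to0$ and $\min\{Z_n(a,b):a\sim_n b\}\to1$. For all large $n$, the relation $\sim_n$ is an equivalence relation, its classes form a balanced partition $\mathcal H_n$, and
\begin{equation}
\label{eqInv}
a\sim_n b\iff u\ast a\sim_n u\ast b\qquad(a,b,u\in Q).
\end{equation}
\end{mylem}
\begin{proof}
For $p,r\in\Delta$, let $F(p,r)$ be the mutual information of the distribution $(u,a)\mapsto p(u\ast a)r(a)$ on $Q^2$. When $(p,r)=(p_{Y_1},p_{Y_2})$, this is the distribution of $(U_1,U_2)$ given $(Y_1,Y_2)$. By \eqref{eqGain}, for the channel $P_n$ we therefore have
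$$\mathbb EF(p_{Y_1},p_{Y_2})=|I(P_{n+1})-I(P_n)|\to0.$$
If $F(p,r)=0$, the conditional distribution $u\mapsto p(u\ast a)$ is the same for all $a$ with $r(a)>0$. So, for any fixed $a,b,u$, the function
$$G(p,r)=\sqrt{r(a)r(b)}\,\Big(\sqrt{p(u\ast a)}-\sqrt{p(u\ast b)}\Big)^2$$
vanishes wherever $F$ does. Apply Lemma \ref{lemCompact} on $\Delta\times\Delta$. Since $Y_1$ and $Y_2$ are independent, \eqref{eqPost} turns its conclusion into
\begin{equation}
\label{eqKey}
Z_n(a,b)\big(1-Z_n(u\ast a,u\ast b)\big)\to0\qquad(a,b,u\in Q).
\end{equation}

Let $0<\delta\leq\frac15$, and take $n$ so large that all the products in \eqref{eqKey} are below $\delta^2$. Consider
$$S=\{(a,b):Z_n(a,b)\geq\delta\},\qquad T=\{(a,b):Z_n(a,b)>1-\delta\}.$$
For each $u$, the permutation $(a,b)\mapsto(u\ast a,u\ast b)$ of $Q^2$ maps $S$ into its subset $T$. By counting, $S=T$, and the permutation maps this set onto itself. Hence $S=T$ is the relation $\sim_n$, and \eqref{eqInv} holds. Since $\delta$ can be arbitrarily small, both limits follow.

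The relation is reflexive and symmetric. If $a\sim_n b\sim_n c$, the triangle inequality gives $1-Z_n(a,c)<4\delta\leq1-\delta$, so $(a,c)\in S$. This proves transitivity. Finally, given $a$ and $a'$, choose $u$ with $u\ast a=a'$. By \eqref{eqInv}, the bijection $x\mapsto u\ast x$ carries the class of $a$ onto the class of $a'$, so all classes have the same size.
\end{proof}

The second lemma converts this into a statement about mutual information.

\begin{mylem}
\label{lemInfo}
For every function $f$ on $Q$,
$$I\big(f(X);Y^{(n)}\big)-I\big(f(X);\Proj_{\mathcal H_n}(X)\big)\to0.$$
\end{mylem}
\begin{proof}
There are finitely many partitions, so it suffices to consider a subsequence on which $\mathcal H_n$ is a fixed partition $\mathcal H$, with relation $\sim$. For $p\in\Delta$, let $h(p)$ be the entropy of the image of $p$ under $f$, and put
$$F(p)=\sum_{a\sim b}\Big(\sqrt{p(a)}-\sqrt{p(b)}\Big)^2+\sum_{a\not\sim b}\sqrt{p(a)p(b)},\qquad
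G(p)=h(p)-\sum_{A\in\mathcal H}p(A)h(\mathbb I_A).$$
If $F(p)=0$, then $p=\mathbb I_A$ for a block $A$, and so $G(p)=0$. By \eqref{eqPost} and Lemma \ref{lemRel}, $\mathbb EF(p_{Y^{(n)}})\to0$. Lemma \ref{lemCompact} now gives
\[H\big(f(X)\,|\,Y^{(n)}\big)-H\big(f(X)\,|\,\Proj_{\mathcal H}(X)\big)=\mathbb EG(p_{Y^{(n)}})\to0.\qedhere\]
\end{proof}

The third lemma describes one polarization step.

\begin{mylem}
\label{lemRec}
For every channel $P$ with input alphabet $Q$ and all $a,b\in Q$,
\begin{equation}
\label{eqPlus}
Z_{P^+}(a,b)=Z_P(a,b)\cdot\frac1q\sum_uZ_P(u\ast a,u\ast b),
\end{equation}
\begin{equation}
\label{eqMinus}
\frac1q\max_{u,v}Z_P(a\ast u,b\ast v)Z_P(u,v)\;\leq\; Z_{P^-}(a,b)\;\leq\;\frac1q\sum_{u,v}Z_P(a\ast u,b\ast v)Z_P(u,v).
\end{equation}
\end{mylem}
\begin{proof}
Substituting the definition of $P^+$ gives \eqref{eqPlus}. For $P^-$, substitution gives
$$Z_{P^-}(a,b)=\frac1q\sum_{y_1,y_2}\sqrt{\sum_{u,v}P(y_1|a\ast u)P(y_1|b\ast v)P(y_2|u)P(y_2|v)}.$$
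The square root of a sum of non-negative terms is at least the square root of any one term, and at most the sum of their square roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thePol}]
Apply Lemma \ref{lemInfo} to the identity and to each of the finitely many maps $\Proj_{\mathcal H}$. This gives \eqref{eqInfo}. As $I(P_n)$ converges, the integer $|\mathcal H_n|$ is eventually constant, and so is the block size. Choose $m$ such that, for all $n\geq m$, Lemma \ref{lemRel} applies, $\|\mathcal H_n\|=\|\mathcal H_m\|$, and $z_n<\frac1{4q}$. Let $n\geq m$.

If $B_{n+1}=+$, then $Z_{n+1}\leq Z_n$ by \eqref{eqPlus}. So $\mathcal H_{n+1}$ refines $\mathcal H_n$, and the two coincide because their blocks have the same size.

If $B_{n+1}=-$, take $A,A'\in\mathcal H_n$ and $a,b\in A/A'$. There are $u,v\in A'$ with $a\ast u,\,b\ast v\in A$. The lower bound in \eqref{eqMinus} gives $Z_{n+1}(a,b)>\frac1{4q}>z_{n+1}$, that is, $a\sim_{n+1}b$. Thus $A/A'$ lies in one block of $\mathcal H_{n+1}$, and it fills this block because $|A/A'|\geq|A|$. The sets $A/A'$ cover $Q$, so $\mathcal H_{n+1}=\mathcal H_n^{/}$. This proves \eqref{eqStep}.

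Since infinitely many signs are $-$, the sequence $(\mathcal H_n)_{n\geq m}$ runs in order through all the iterates of $\mathcal H_m$ under $\mathcal H\mapsto\mathcal H^{/}$. These iterates thus lie in the finite set of balanced partitions, and so they enter a cycle. From then on, $\mathcal H_n$ is stable.
\end{proof}

\begin{myrem}
The coding theorem does not need the refinement in \cite[Theorem 3]{NT}, but it follows as well. Let $\mathcal H\wedge\mathcal K$ denote the coarsest common refinement of $\mathcal H$ and $\mathcal K$. Then, for every stable $\mathcal K$,
$$I(P_n[\mathcal K])-\log\frac{|\mathcal H_n|\,\|\mathcal H_n\wedge\mathcal K\|}{\|\mathcal K\|}\to0.$$
This is Lemma \ref{lemInfo} for $f=\Proj_{\mathcal K}$, once we know that $\mathcal H\wedge\mathcal K$ is balanced for stable $\mathcal H$ and $\mathcal K$. To see this, note that the block size never decreases under $\mathcal H\mapsto\mathcal H^{/}$, so it is constant on a cycle. Hence every bijection $x\mapsto x/u$ carries $\mathcal H$ onto $\mathcal H^{/}$ and $\mathcal K$ onto $\mathcal K^{/}$. Fix $c\in Q$. For each $a$ there is a $u$ with $a/u=c$. So the block of $a$ in $\mathcal H\wedge\mathcal K$ has the size of the block of $c$ in $\mathcal H^{/}\wedge\mathcal K^{/}$, which does not depend on $a$.
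\end{myrem}

\section{Rate of polarization}

The rate is controlled by the single number $z_n$, along the same sequence of signs.

\begin{mythe}
\label{theRate}
Let $0<\beta<\frac12$. Along every typical sequence, $Z(P_n[\mathcal H_n])<2^{-2^{\beta n}}$ for all large $n$.
\end{mythe}
\begin{proof}
Let $n$ be large and $a\not\sim_{n+1}b$. If $B_{n+1}=+$, then $a\not\sim_n b$ by \eqref{eqStep}, and $u\ast a\not\sim_n u\ast b$ for all $u$ by \eqref{eqInv}. So both factors in \eqref{eqPlus} are at most $z_n$. If $B_{n+1}=-$, no pair $u,v$ satisfies both $u\sim_n v$ and $a\ast u\sim_n b\ast v$, since $a$ and $b$ would then share a block of $\mathcal H_n^{/}=\mathcal H_{n+1}$. So every term of the sum in \eqref{eqMinus} is at most $z_n$. Therefore
\begin{equation}
\label{eqz}
z_{n+1}\leq\begin{cases}z_n^2&\text{if }B_{n+1}=+,\\ qz_n&\text{if }B_{n+1}=-.\end{cases}
\end{equation}

We finish as in \cite{Tal}. Pick $\theta\in(0,1)$ with $\sqrt{2\theta}>2^\beta$. Since $z_n\to0$, there is an $m$ such that \eqref{eqz} and $qz_n\leq z_n^\theta$ hold for all $n\geq m$. Let $k=\frac n2+o(n)$ be the number of $+$ signs among $B_{m+1},\ldots,B_n$. Starting from $z_m\leq\frac12$, we get
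$$z_n\leq2^{-t_n},\qquad\text{where}\quad t_n=2^k\theta^{\,n-m-k}=\big(\sqrt{2\theta}\big)^{n}\,2^{o(n)}.$$
Hence $qz_n<2^{-2^{\beta n}}$ for large $n$. Finally, for distinct blocks $A,A'\in\mathcal H_n$, subadditivity of the square root gives
\[Z_{P_n[\mathcal H_n]}(A,A')\leq\frac1{\|\mathcal H_n\|}\sum_{a\in A,\,b\in A'}Z_n(a,b)\leq qz_n.\qedhere\]
\end{proof}

If almost surely an event holds for all large $n$, then its probability tends to $1$. Theorems \ref{thePol} and \ref{theRate} thus give the following statement, which contains Theorems 2 and 4 of \cite{NT}.

\begin{mycor}
\label{corCount}
For $\epsilon>0$ and $0<\beta<\frac12$, let $E_n(\epsilon,\beta)$ be the set of $s\in\{-,+\}^n$ for which some stable partition $\mathcal H_s$ satisfies
$$\big|I(P^s)-\log|\mathcal H_s|\big|<\epsilon,\qquad\big|I(P^s[\mathcal H_s])-\log|\mathcal H_s|\big|<\epsilon,\qquad Z(P^s[\mathcal H_s])<2^{-2^{\beta n}}.$$
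Then $2^{-n}|E_n(\epsilon,\beta)|\to1$.
\end{mycor}

\section{Polar code construction}

We now pass to codes as in \cite{Arikan,NT}. Fix $\epsilon>0$ and $0<\beta<\beta'<\frac12$, and put $N=2^n$ and $E=E_n(\frac\epsilon2,\beta')$. For $s\in E$, take $\mathcal H_s$ from Corollary \ref{corCount}. For $s\notin E$, take $\mathcal H_s=\{Q\}$, which freezes the index $s$. In both cases $Z(P^s[\mathcal H_s])<2^{-N^{\beta'}}$. Order $\{-,+\}^n$ lexicographically, with $-$ before $+$.

\subsection{Encoding}

A message is a family of blocks $M_s\in\mathcal H_s$, one for each $s$. The sender and the receiver agree on a representative $\sigma_s(A)\in A$ of every block $A\in\mathcal H_s$. The sender sets $U_s=\sigma_s(M_s)$ and transmits $\Phi_n(U)\in Q^N$. Here $\Phi_0$ is the identity, and
$$\Phi_n(U)=(V\ast W,\,W),\qquad V=\Phi_{n-1}\big((U_{(-,t)})_t\big),\qquad W=\Phi_{n-1}\big((U_{(+,t)})_t\big),$$
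with $\ast$ applied coordinatewise. By induction, $\Phi_n$ is a bijection. Let $\mathbf Y$ be the received word.

If $U$ is uniform, then the channel from $U_s$ to $\big(\mathbf Y,(U_t)_{t<s}\big)$ is $P^s$, up to a renaming of outputs. Indeed, $V$ and $W$ are then independent and uniform. The channel from $V$ to $\mathbf Y$ consists of $N/2$ independent copies of $P^-$, and the channel from $W$ to $(\mathbf Y,V)$ consists of $N/2$ independent copies of $P^+$. Knowing $V$ is the same as knowing all the $U_{(-,t)}$, so the claim follows by induction on $n$, applied to $P^-$ and $P^+$.

\subsection{Decoding}

The receiver treats the indices in increasing order. At index $s$, it applies the maximum likelihood decoder of $P^s[\mathcal H_s]$ to $\big(\mathbf Y,(\hat U_t)_{t<s}\big)$. This gives a block $\hat M_s$, and the receiver sets $\hat U_s=\sigma_s(\hat M_s)$.

The likelihoods are computed recursively from the formulas for $P^-$ and $P^+$. Encoding and decoding at length $N$ each reduce to two problems of length $N/2$ and $O(q^2N)$ further operations. For fixed $q$, both take $O(N\log N)$ operations.

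\subsection{Performance of polar codes}

Let the message be uniform, and draw the representatives $\sigma_s(A)$ independently and uniformly from their blocks. The partitions are balanced, so $U$ is uniform. At the first index where an error occurs, the receiver is using the true symbols $(U_t)_{t<s}$. The average block error probability is therefore at most the sum of the error probabilities of the channels $P^s[\mathcal H_s]$. For large $n$, this sum is at most
$$\sum_sq\,Z(P^s[\mathcal H_s])<qN2^{-N^{\beta'}}<2^{-N^\beta}.$$
Some fixed choice of representatives does at least as well as the average.

The rate is $R=\frac1N\sum_s\log|\mathcal H_s|$. By \eqref{eqGain} and Corollary \ref{corCount}, for large $n$,
$$I(P)=\frac1N\sum_sI(P^s)\leq R+\frac\epsilon2+\Big(1-\frac{|E|}N\Big)\log q<R+\epsilon.$$
This completes the proof of the main theorem.

\begin{mythe}[{\cite[Theorem 5]{NT}}]
\label{theMain}
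Let $(Q,\ast)$ be any finite quasigroup and $P$ any channel with input alphabet $Q$. Let $\epsilon>0$ and $0<\beta<\frac12$. For every sufficiently large $N=2^n$, some polar code of length $N$ built from $\ast$ has rate greater than $I(P)-\epsilon$ and error probability less than $2^{-N^\beta}$ under successive cancellation decoding. Encoding and decoding take $O(N\log N)$ operations.
\end{mythe}

\section{The case of groups and multiple access channels}

Theorems 6 and 8 of \cite{NT} now follow quickly.

\begin{mycor}
\label{corGroup}
If $Q$ is a group, then along every typical sequence there is a normal subgroup $K$ with $\mathcal H_n=Q/K$ for all large $n$. The partitions in Corollary \ref{corCount} can therefore be taken to be quotients by normal subgroups.
\end{mycor}
\begin{proof}
Let $n$ be large. By \eqref{eqInv}, the class $K$ of the identity is a subgroup, and $\mathcal H_n$ consists of its left cosets. The blocks $(aK)/(aK)=aKa^{-1}$ of the partition $\mathcal H_n^{/}$ all contain the identity, so they coincide. Thus $K$ is normal and $\mathcal H_n^{/}=\mathcal H_n$. By \eqref{eqStep}, the partition never changes again.
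\end{proof}

\begin{mycor}
The conclusion of Theorem \ref{theMain} holds for every multiple access channel, for a suitable Abelian group operation, with the sum rate in place of the rate and with $I(P)$ the symmetric sum capacity.
\end{mycor}
\begin{proof}
Identify each user's alphabet with a product of cyclic groups of prime order, and let $Q$ be the product of all these factors. The map $\Phi_n$ acts on each factor separately. It remains to form $U_s$ without cooperation between the users.

Write $\mathcal H_s=Q/K_s$ by Corollary \ref{corGroup}. Let $C_s$ be a product of some of the factors, maximal subject to $C_s\cap K_s=\{0\}$. A factor not contained in $C_s+K_s$ would meet it trivially, since its order is prime, and could be added to $C_s$. Hence $Q=C_s\oplus K_s$.

Let the users put information in the coordinates of $U_s$ that belong to $C_s$, and freeze the other coordinates at independent uniform values. Then $U$ is uniform, each $U_s$ is determined by its coset and the frozen values, and $|C_s|=|\mathcal H_s|$. The error and rate estimates of Section V apply unchanged.
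\end{proof}

\section{Conclusion}

Polarization over a quasigroup, the stability of the resulting partitions and the exponent $\frac12$ can all be read from the pairwise Bhattacharyya coefficients along one typical sequence of signs. The two quasigroup axioms have distinct roles in the argument. Bijectivity of $x\mapsto x\ast u$ makes $I(P_n)$ a martingale and prevents the blocks from shrinking. Bijectivity of $x\mapsto u\ast x$ gives the counting step that pushes the coefficients to $0$ and $1$. The proof is asymptotic and, like that of \cite{NT}, gives no explicit bound on the block length needed for a given gap to capacity.

\end{document}
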